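\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Polynomial progressions in finite fields and the exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peluse showed that subsets of $\F_q$ lacking a progression $x,x+P_1(y),x+P_2(y)$, with $P_1$ and $P_2$ linearly independent, have size $\ll q^{23/24}$. We show that the exponent in this theorem cannot be taken below $3/4$, and that for monomial progressions $3/4$ is exactly the threshold for additively structured sets. In large characteristic, every subset of relative density $\gg r^{-1/6}$ in an $\F_r$-subspace with more than $q^{3/4}$ elements contains a nontrivial progression $x,x+y^j,x+y^k$, as does every set of size $\gg q^{3/4}$ with large additive energy. For arbitrary sets and arbitrary independent pairs, we obtain the exponent $5/6$.
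\end{abstract}

\maketitle

\section{Introduction}

Fix polynomials $P_1,\dots,P_s\in\Z[y]$ with zero constant term, and call the progression
\begin{equation}\label{prog}
x,\ x+P_1(y),\ \dots,\ x+P_s(y)
\end{equation}
\emph{nontrivial} if $y\neq0$. By a theorem of Bergelson and Leibman~\cite{BL}, such progressions occur in every set of integers of positive upper density. In finite fields, they often occur in far sparser sets. Bourgain and Chang~\cite{BC} found $x,x+y,x+y^2$ in every subset of $\F_p$ of size $\gg p^{14/15}$. Peluse~\cite{P1} then proved that if $P_1$ and $P_2$ are linearly independent and $\F_q$ has large characteristic, then a set $A\subset\F_q$ with no nontrivial progression
\begin{equation}\label{prog2}
x,\ x+P_1(y),\ x+P_2(y)
\end{equation}
satisfies
\begin{equation}\label{theta}
|A|\ll_{P_1,P_2}q^{\theta}
\end{equation}
with $\theta=23/24$, whatever the degrees of $P_1$ and $P_2$. She later obtained power savings, depending on the polynomials, for longer progressions~\cite{P2}.

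Dong, Li, and Sawin~\cite{DLS} lowered $\theta$ to $11/12$ in prime fields. For the pair $(y,y^2)$, Kavrut and Wu~\cite{KW} reached $7/8$ in prime fields, and Lewko~\cite{L} reached $5/6$ in all fields of odd order. Lewko also constructed subspaces of size $q^{2/3}$ lacking $x,x+y,x+y^2$ when $q$ is a cube. As he points out, $2/3$ is also the exponent that square-root cancellation in the underlying bilinear estimate would give, so it is a natural guess for the best value of $\theta$.

We show here that this guess is wrong, and that the exponent $3/4$ is the exact threshold for monomial progressions in sets with additive structure. Our first result is a version of~(\ref{theta}) relative to a subspace.

\begin{theorem}\label{subspace}
Let $1\leq j<k$ be integers. There is a constant $c_k>0$ for which the following holds. Let $\F_r\subset\F_q$ be finite fields of characteristic at least $c_k$, and let $V\subset\F_q$ be an $\F_r$-subspace with
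\begin{equation}\label{range}
|V|>q^{3/4}.
\end{equation}
If $A\subset V$ has no nontrivial progression $x,x+y^j,x+y^k$, then
\[
|A|\ll_k r^{-1/6}|V|.
\]
When $(j,k)=(1,2)$, the hypothesis~(\ref{range}) can be weakened to $|V|>q^{2/3}$.
\end{theorem}

The case $V=\F_r=\F_q$ is~(\ref{theta}) with $\theta=5/6$, but the theorem also applies to much smaller sets. For instance, if $V$ is a hyperplane in $\F_{r^5}$, then it finds progressions in all subsets of $V$ of size $\gg_k q^{23/30}$. None of the constants depend on the degree of $\F_q$ over $\F_r$.

Neither lower bound on $|V|$ can be relaxed, even to allow equality. For $q^{2/3}$ this is shown by Lewko's example, and for $q^{3/4}$ by the case $m=2$ of the next result.

\begin{theorem}\label{example}
Let $m\in\N$, let $r\equiv1\pmod 4$ be a power of a prime $p>2m$, and let $q=r^{2m}$. Then the set
\[
V=\{x\in\F_q:\Tr_{\F_q/\F_r}(x)=0\},
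\]
which has $q^{1-1/(2m)}$ elements, contains no nontrivial progression~(\ref{prog}) with $s=m$ and $P_i=y^{2m(2i-1)}$. In particular, if $p\geq5$, then $\F_{r^4}$ has an additive subgroup of size $|\F_{r^4}|^{3/4}$ with no nontrivial progression
\[
x,\ x+y^4,\ x+y^{12}.
\]
\end{theorem}

One may take $r=p^2$, so these examples exist in every large characteristic. Thus~(\ref{theta}) cannot hold for all independent pairs with any $\theta<3/4$.

The same threshold governs approximate subgroups, which also exist in prime fields, and it has an analogue for progressions of every length. Write
\[
E(A):=\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}
\]
for the additive energy of $A$.

\begin{theorem}\label{energy}
Let $P_1,\dots,P_s\in\Z[y]$ be nonzero polynomials with zero constant term, in which a total of $m$ different powers of $y$ appear, and let $K\geq1$. There is a constant $C>0$, depending only on $K$ and the $P_i$, for which the following holds. If $\F_q$ has characteristic at least $C$ and $A\subset\F_q$ satisfies
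\[
|A|\geq Cq^{1-1/(2m)}\qquad\text{and}\qquad E(A)\geq|A|^3/K,
\]
then~(\ref{prog}) lies in $A$ for at least $C^{-1}|A|^{m+1}q^{1-m}$ pairs $(x,y)$ with $y\neq0$.
\end{theorem}

A subgroup $V$ has $E(V)=|V|^3$, so Theorem~\ref{example} shows that the exponent $1-1/(2m)$ is optimal for every $m$. The case $m=2$ includes all pairs of distinct monomials and all independent pairs of quadratics. For these pairs, we get~(\ref{theta}) with $\theta=3/4$ for sets of bounded doubling, such as dense subsets of arithmetic progressions.

The estimate behind Theorem~\ref{subspace} is not restricted to monomials, and as a by-product it extends Lewko's exponent to the full generality of Peluse's theorem.

\begin{theorem}\label{general}
Let $P_1,P_2\in\Z[y]$ be linearly independent with zero constant term. If the characteristic of $\F_q$ is large enough in terms of $P_1$ and $P_2$, then every $A\subset\F_q$ with no nontrivial progression~(\ref{prog2}) has $|A|\ll_{P_1,P_2}q^{5/6}$.
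\end{theorem}

The best exponent in~(\ref{theta}) that is valid for all independent pairs therefore lies between $3/4$ and $5/6$. Theorems~\ref{subspace} and~\ref{energy} suggest that it equals $3/4$. We have not been able to prove this, nor to go below $5/6$ for sets with no additive structure. Our examples also say nothing about prime fields, where the true exponent may be smaller.

The arguments of~\cite{BC,P1,DLS,KW,L} all begin by applying Cauchy--Schwarz to the average over all $x$ and $y$. We instead select a single value of $y$ first. The Weil bound gives a $y\neq0$ for which $y^j$ and $y^k$ both lie in the (approximate) group containing $A$, and this is the step that requires size $q^{3/4}$. The progressions with parameter $ty$, where $t$ is a small integer or an element of $\F_r$, are then the images of polynomial corners
\[
(n_1,n_2),\ (n_1+t^j,n_2),\ (n_1,n_2+t^k)
\]
under the map $(n_1,n_2)\mapsto x+n_1y^j+n_2y^k$. Although $A$ is sparse in $\F_q$, its preimage under this map is dense for a suitable $x$. An averaging argument in the style of Varnavides~\cite{V} thus reduces Theorem~\ref{energy} to the Bergelson--Leibman theorem, and Theorem~\ref{subspace} to a bound for sets lacking corners in $\F_r^2$.

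In prime fields, such corners were found at density $p^{-1/16}$ by Han, Lacey, and Yang~\cite{HLY} and at density $p^{-1/14}$ by Li, Shen, Truong, and Wu~\cite{LSTW}. We need density $r^{-1/6}$ in a general finite field. Following~\cite{DLS,HLY}, we reduce this to bounding the operator norm of a matrix of exponential sums. Lewko~\cite{L} remarked that, for the pair $(y,y^2)$, repeated use of the $TT^*$ method could give a nearly optimal bound, if one had square-root cancellation in certain singular sums in many variables. We prove cancellation of this kind by induction on the number of iterations.

We give the construction for Theorem~\ref{example} in Section~\ref{sec:trace}. In Section~\ref{sec:dilation} we prove Theorem~\ref{energy}, and deduce Theorems~\ref{subspace} and~\ref{general} from the bound for corners. Section~\ref{sec:norm} contains the operator norm estimate, from which the bound for corners is derived in Section~\ref{sec:corners}.

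\section{The trace construction}\label{sec:trace}

Like Lewko~\cite{L}, we look for a hyperplane that never contains all of the $P_i(y)$ at once unless $y=0$. We use the classical fact that a list of numbers whose odd power sums vanish is symmetric about zero.

\begin{proof}[Proof of Theorem~\ref{example}]
Suppose that $V$ contains a progression with $y\neq0$, and set $z=y^{2m}$. Since $V$ is a group, it contains $z,z^3,\dots,z^{2m-1}$. Let $p_n$ and $e_n$ be the $n$th power sum and the $n$th elementary symmetric function of $z,z^r,\dots,z^{r^{2m-1}}$. Then $p_n=\Tr_{\F_q/\F_r}(z^n)=0$ for all odd $n<2m$. Newton's identities read
\[
ne_n=\sum_{i=1}^n(-1)^{i-1}e_{n-i}p_i.
\]
If $n$ is odd, then one of $i$ and $n-i$ is odd in every term. As $p>2m$, induction gives $e_n=0$ for all odd $n<2m$. The polynomial $\prod_{i=0}^{2m-1}(T-z^{r^i})$ is therefore even, and so has $-z$ as a root. Since $-z\neq z$, we have $z^{r^i}=-z$ for some $i\geq1$. That is,
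\begin{equation}\label{minus}
y^{2m(r^i-1)}=-1.
\end{equation}

Let $\nu$ denote the $2$-adic valuation. Because $r\equiv1\pmod4$, we have
\[
\nu(q-1)=\nu(2m)+\nu(r-1)\leq\nu\big(2m(r^i-1)\big).
\]
Hence the left-hand side of~(\ref{minus}) has odd order in $\F_q^\times$. The right-hand side has order $2$, which is a contradiction.
\end{proof}

\section{The dilation argument}\label{sec:dilation}

\subsection{Notation}
We write $[L]=\{1,\dots,L\}$ and use $\E$ for averages, with variables ranging over $\F_q$ or $\F_q^2$ according to context. For $S\subset\F_q$ and $n\in\N$, the set $nS$ is the $n$-fold sumset of $S$.

Let $p$ be the characteristic of $\F_q$ and put $\psi(x)=\exp(2\pi i\Tr_{\F_q/\F_p}(x)/p)$. For a function $f$ on $\F_q$ or $\F_q^2$, we set
\[
\hat f(\xi):=\E_xf(x)\psi(-\xi\cdot x),\qquad\|f\|_{L^2}^2:=\E_x|f(x)|^2,\qquad\|f\|_{\ell^2}^2:=\sum_x|f(x)|^2,
\]
so that $\|f\|_{L^2}=\|\hat f\|_{\ell^2}$. The Weil bound~\cite[Theorem 5.38]{LN} states that
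\[
\Big|\sum_{y\in\F_q}\psi(R(y))\Big|\leq(\deg R-1)q^{1/2}
\]
for all $R\in\F_q[y]$ with $0<\deg R<p$.

\subsection{Choosing $y$}

\begin{lemma}\label{choose}
Let $1\leq d_1<\dots<d_m<p$, and let $S\subset\F_q$ be nonempty. The number of $y\in\F_q^\times$ with $y^{d_1},\dots,y^{d_m}\in S-S$ is at least
\[
|S|^mq^{1-m}-d_mq^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $\mu(x)=|S\cap(S+x)|/|S|$ takes values in $[0,1]$ and is supported on $S-S$. Its Fourier coefficients are nonnegative and sum to $\mu(0)=1$, and $\hat\mu(0)=|S|/q$. By Fourier inversion,
\[
\sum_{y\in\F_q}\prod_{i=1}^m\mu(y^{d_i})=\sum_{\xi\in\F_q^m}\prod_{i=1}^m\hat\mu(\xi_i)\sum_{y\in\F_q}\psi(\xi_1y^{d_1}+\dots+\xi_my^{d_m}).
\]
The term $\xi=0$ equals $|S|^mq^{1-m}$, and by the Weil bound the others total at most $(d_m-1)q^{1/2}$ in absolute value. It remains to discard the term $y=0$, which equals $1$.
\end{proof}

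\subsection{Subsets of subspaces}
The following bound will be proved in Section~\ref{sec:corners}.

\begin{theorem}\label{corners}
Let $P_1,P_2\in\Z[y]$ be linearly independent with zero constant term, and let the characteristic of $\F_q$ be large enough in terms of $P_1$ and $P_2$. If $B\subset\F_q^2$ contains no corner
\[
(x_1,x_2),\ (x_1+P_1(y),x_2),\ (x_1,x_2+P_2(y))
\]
with $y\neq0$, then $|B|\ll_{P_1,P_2}q^{2-1/6}$.
\end{theorem}

Theorem~\ref{general} follows on taking $B=\{(x_1,x_2):x_1+x_2\in A\}$, which has $q|A|$ elements.

\begin{proof}[Proof of Theorem~\ref{subspace}]
We first find a $y\neq0$ with $y^j,y^k\in V$. We may assume that $r\geq p>k^2$. Both $|V|^4$ and $q^3$ are powers of $r$, so~(\ref{range}) implies that $|V|^4\geq rq^3$. Thus
\[
|V|^2q^{-1}\geq r^{1/2}q^{1/2}>kq^{1/2},
\]
and Lemma~\ref{choose} with $S=V$ provides $y$.

Suppose instead that $(j,k)=(1,2)$ and $|V|>q^{2/3}$, and let $n$ be the codimension of $V$ over $\F_r$, so that $\dim V>2n$. For $y\in V$, the condition $y^2\in V$ is the vanishing of $n$ quadratic forms on $V$. These have a nonzero common root by the Chevalley--Warning theorem~\cite[Chapter 6]{LN}, so $y$ exists in this case too.

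For $x\in V$, let
\[
B_x=\{(n_1,n_2)\in\F_r^2:x+n_1y^j+n_2y^k\in A\}.
\]
The average of $|B_x|$ over $x\in V$ is $r^2|A|/|V|$. A corner $(n_1,n_2)$, $(n_1+t^j,n_2)$, $(n_1,n_2+t^k)$ in $B_x$ with $t\neq0$ would give the nontrivial progression $x',x'+(ty)^j,x'+(ty)^k$ in $A$, where $x'=x+n_1y^j+n_2y^k$. So Theorem~\ref{corners}, applied over $\F_r$, shows that $|B_x|\ll_kr^{2-1/6}$ for every $x$. Averaging over $x$ completes the proof.
\end{proof}

\subsection{Sets with large additive energy}
We need two known results. The first is the finitary form of the multidimensional polynomial Szemer\'edi theorem.

\begin{theorem}[Bergelson and Leibman~\cite{BL}]\label{BLthm}
Let $\eta>0$, and let $\mathbf p_1,\dots,\mathbf p_s\in\Z[t]^m$ vanish at $0$. There is an $L\in\N$ such that every $B\subset[L]^m$ with $|B|\geq\eta L^m$ contains $n,n+\mathbf p_1(t),\dots,n+\mathbf p_s(t)$ for some $n\in[L]^m$ and $t\in[L]$.
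\end{theorem}

The second supplies a substitute for the subspace $V$.

\begin{theorem}[Sanders~\cite{S}]\label{Sthm}
Let $K'\geq1$ and $n\in\N$. If $A'$ is a finite nonempty subset of an abelian group with $|A'+A'|\leq K'|A'|$, then there is a set $S=-S$ containing $0$ such that $|S|\gg_{K',n}|A'|$ and $nS\subset2A'-2A'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{energy}]
All constants in this proof may depend on $K$ and the $P_i$. By the Balog--Szemer\'edi--Gowers theorem~\cite[Section 2.5]{TV}, there is an $A'\subset A$ with $|A'|\gg|A|$ and $|A'+A'|\leq K'|A'|$, where $K'\ll1$. By the Pl\"unnecke--Ruzsa inequality~\cite[Section 6.5]{TV}, the set $D=3A'-2A'$ has $|D|\leq(K')^5|A'|$.

Let $d_1<\dots<d_m$ be the exponents that appear in the $P_i$. Write
\[
P_i(y)=\sum_{h=1}^ma_{i,h}y^{d_h}\qquad\text{and}\qquad\mathbf p_i(t)=(a_{i,1}t^{d_1},\dots,a_{i,m}t^{d_m}).
\]
Take $L$ from Theorem~\ref{BLthm} with $\eta=(K')^{-5}/2$, and then take $S$ from Theorem~\ref{Sthm} with $n=2mL$. We have $L\ll1$ and $|S|\gg|A|$. If $C$ is large enough, then $p>\max(L,d_m)$ and $|S|^mq^{1-m}\geq2d_mq^{1/2}$. By Lemma~\ref{choose}, the set
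\[
Y=\{y\in\F_q^\times:y^{d_1},\dots,y^{d_m}\in2S\}
\]
then has size $\gg|A|^mq^{1-m}$.

Fix $y\in Y$ and define a homomorphism $\phi_y:\Z^m\to\F_q$ by $\phi_y(n)=\sum_hn_hy^{d_h}$. It satisfies
\[
\phi_y(\mathbf p_i(t))=P_i(ty)\qquad\text{and}\qquad\phi_y([L]^m)\subset2A'-2A'.
\]
For $x\in D$, let $B_{x,y}=\{n\in[L]^m:x+\phi_y(n)\in A'\}$. Since $A'-\phi_y(n)\subset D$ for every $n\in[L]^m$, we have
\[
\sum_{x\in D}|B_{x,y}|=L^m|A'|.
\]
The $x$ with $|B_{x,y}|<\eta L^m$ contribute at most half of this sum, so $|B_{x,y}|\geq\eta L^m$ for at least $|A'|/2$ values of $x$. For each of these, Theorem~\ref{BLthm} gives $n\in[L]^m$ and $t\in[L]$ such that the progression~(\ref{prog}) with parameters
\begin{equation}\label{params}
(x+\phi_y(n),\ ty)
\end{equation}
lies in $A'$. It is nontrivial because $p>L$.

The pair $(x,y)$ can be recovered from~(\ref{params}), $n$, and $t$. We have therefore found at least $|A'||Y|/(2L^{m+1})\gg|A|^{m+1}q^{1-m}$ distinct pairs~(\ref{params}).
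\end{proof}

\section{Operator norm bounds}\label{sec:norm}

For the rest of the paper, $P_1$ and $P_2$ are as in Theorem~\ref{corners} and $d$ is the larger of their degrees. We assume that $p>2d^4$ and that $P_1$ and $P_2$ remain linearly independent modulo $p$. Their derivatives $P_1'$ and $P_2'$ are then linearly independent over $\bar\F_q$. Define
\[
u:=P_1(z)-P_1(y),\qquad v:=P_2(z)-P_2(y),
\]
and
\[
J:=P_1'(z)P_2'(y)-P_1'(y)P_2'(z).
\]
The polynomial $J$ is nonzero, and is the Jacobian of $(u,v)$ with respect to $(y,z)$. So if $X\subset\A^2$ is the open set where $J\neq0$, then $(u,v):X\to\A^2$ is \'etale. This section is devoted to the following estimate.

\begin{proposition}\label{norm}
Let $R=\tau_1P_1+\tau_2P_2$, where $(\tau_1,\tau_2)\in\F_q^2$ is nonzero. The $q\times q$ matrix
\[
M(a,b):=\sum_{\substack{(y,z)\in X(\F_q)\\u=a,\ v=b}}\psi(R(y))
\]
has operator norm $\ll_dq^{1/2}$ on $\ell^2(\F_q)$.
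\end{proposition}

\subsection{Preliminaries}
Fix a prime $\ell\neq p$ and an identification of $\bar\Q_\ell$ with $\C$. By a sheaf we mean a constructible $\bar\Q_\ell$-sheaf, and all cohomology is taken over $\bar\F_q$. We write $\cL_{\psi(h)}$ for the Artin--Schreier sheaf of a function $h$, and $G_F$ for the absolute Galois group of a field $F$.

Let $Z$ be a smooth irreducible curve over $\bar\F_q$ with function field $F$, and let $\cF$ be a sheaf on $Z$. We will use two standard facts, for which see~\cite[Chapters 2 and 4]{K1}.
\begin{enumerate}[(i)]
\item The group $H^i_c(Z,\cF)$ vanishes for $i>2$, and for $i>0$ if $\cF$ has finite support. The group $H^2_c(Z,\cF)$ is isomorphic to the space of $G_F$-coinvariants of the generic stalk of $\cF$.
\item The generic stalk of $\cL_{\psi(h)}$ is a character $\chi_h$ of $G_F$ of order dividing $p$. We have $\chi_{h+h'}=\chi_h\chi_{h'}$, and $\chi_h$ is trivial exactly when $h=g^p-g$ for some $g\in F$.
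\end{enumerate}

The next statement combines the Grothendieck trace formula with Deligne's bound $q^{i/2}$ for the Frobenius eigenvalues on $H^i_c$~\cite[Th\'eor\`eme 3.3.1]{D} and Katz's bound for the sum of the Betti numbers~\cite[Theorem 12]{K2}.

\begin{theorem}[Deligne, Katz]\label{DK}
There is an absolute constant $C_0$ with the following property. Let $W\subset\A^N$ be defined over $\F_q$ by $N'$ equations of degree at most $D$, and let $h$ be a polynomial over $\F_q$ of degree at most $D$. If $H^i_c(W,\cL_{\psi(h)})=0$ for all $i>2n$, then
\[
\Big|\sum_{w\in W(\F_q)}\psi(h(w))\Big|\leq(C_0D)^{N+N'}q^n.
\]
\end{theorem}

\subsection{Nondegeneracy of the phase}
Since $u$ and $v$ are \'etale coordinates on $X$, they have dual vector fields, namely
\[
\partial_u=\frac{P_2'(z)\partial_y+P_2'(y)\partial_z}{J}\qquad\text{and}\qquad\partial_v=-\frac{P_1'(z)\partial_y+P_1'(y)\partial_z}{J}.
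\]
We first check that $R(y)$ is not the sum of a function of $u$ and a function of $v$, even locally.

\begin{lemma}\label{mixed}
The function $\partial_u\partial_vR(y)$ is not identically zero on $X$.
\end{lemma}

\begin{proof}
Put $\rho=P_2'/P_1'$, $\kappa=\rho'/P_2'$, and $\omega=R'/P_1'=\tau_1+\tau_2\rho$. Note that $\omega\neq0$. Since $J=P_1'(y)P_1'(z)(\rho(y)-\rho(z))$, we have
\[
\partial_vR(y)=-\frac{\omega(y)}{\rho(y)-\rho(z)},
\]
and hence
\[
\partial_u\partial_vR(y)=\frac{P_2'(y)P_2'(z)}{J}\cdot\frac{\kappa(y)\omega(z)-\kappa(z)\omega(y)}{(\rho(y)-\rho(z))^2}.
\]
This vanishes identically only if
\[
\frac{\kappa}{\omega}=\frac{P_1'P_2''-P_1''P_2'}{P_1'P_2'R'}
\]
is constant. The numerator has smaller degree than the denominator, so it would have to be zero. But the numerator is the Wronskian of $P_1'$ and $P_2'$. Their span has a basis of two monic polynomials of different degrees less than $p$, and the leading coefficient of the Wronskian of this basis is the difference of the two degrees. So the numerator is nonzero.
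\end{proof}

Let $\cL$ be the sheaf $\cL_{\psi(R(y))}$ on $X$. For $a\in\bar\F_q$, let $X_a\subset X$ be the fiber $u=a$. It is a smooth curve, possibly empty or reducible, and $v:X_a\to\A^1$ is \'etale. In the next lemma, it is important that no bound on the rank or ramification of $\cF$ is assumed.

\begin{lemma}\label{vanish}
Let $\cF$ be any sheaf on $\A^1$ over $\bar\F_q$. Then $H^2_c(X_a,\cL\otimes v^*\cF)=0$ for all but finitely many $a\in\bar\F_q$.
\end{lemma}

\begin{proof}
Let $F=\bar\F_q(T)$ be the function field of $\A^1$, with algebraic closure $\bar F$. The generic stalk of $\cF$ is a representation $U$ of $G_F$, say of dimension $N$.

Call $a$ \emph{bad} if the cohomology group in question is nonzero. For each bad $a$, choose a component of $X_a$ that contributes to it, and embed the function field $F_a$ of this component in $\bar F$ over $\bar\F_q$ so that $v$ maps to $T$. This gives a point $w_a=(y_a,z_a)\in X(\bar F)$ with
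\[
u(w_a)=a,\qquad v(w_a)=T,\qquad F_a=\bar\F_q(y_a,z_a).
\]
The extension $F_a/F$ is separable, and has degree at most $d^2$ by B\'ezout's theorem. By~(i), the character $\chi_{-R(y_a)}$ is a quotient of the restriction of $U$ to $G_{F_a}$.

Set $\beta=\partial_vR(y)$. The $w_a$ are distinct points on the curve $v=T$ in $X_{\bar F}$. The generic point of each component of this curve lies over the generic point of $X$, so Lemma~\ref{mixed} shows that $\partial_u\beta$ does not vanish identically on any component. As $\partial_u$ is tangent to the curve, $\beta$ is nonconstant on every component, and so takes each value only finitely often on the curve.

Suppose that there are infinitely many bad $a$. We can then choose $N+1$ of them for which the values $\beta(w_a)$ are distinct. Let $F^*$ be the Galois closure over $F$ of the compositum of the corresponding fields $F_a$. The group $\Gal(F^*/F)$ embeds in a product of symmetric groups on at most $d^2$ letters, so its order is prime to $p$.

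The restriction of $U$ to $G_{F^*}$ has at most $N$ composition factors. Hence two of our characters, belonging to $a$ and $a'$ say, agree on $G_{F^*}$. Put
\[
F'=F_aF_{a'}\qquad\text{and}\qquad h=R(y_a)-R(y_{a'})\in F'.
\]
The character $\chi_h$ of $G_{F'}$ has order dividing $p$ and factors through $\Gal(F^*/F')$, so it is trivial. By~(ii), $h=g^p-g$ for some $g\in F'$.

We now count poles, with multiplicity, on the smooth projective curve with function field $F'$. The equation $P_1(z_a)=P_1(y_a)+a$ shows that $[F_a:\bar\F_q(y_a)]\leq d$, and we also have $[F':F_a]\leq d^2$. So $y_a$ has at most $d^3$ poles, and the same holds for $y_{a'}$. Thus $h$ has at most $2d^4<p$ poles. If $g$ were nonconstant, then $g^p-g$ would have at least $p$ poles. Therefore $h$ is constant.

Finally, apply to $h$ the unique extension of the derivation $d/dT$ to $F'$. By the chain rule, we get $\beta(w_a)-\beta(w_{a'})=0$, contrary to our choice.
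\end{proof}

\subsection{Bounding the norm of $M$}

\begin{proof}[Proof of Proposition~\ref{norm}]
The matrices $M$ and $M^*$ correspond to the functors
\[
\Phi(\cF):=\mathrm{R}u_!(\cL\otimes v^*\cF)\qquad\text{and}\qquad\Phi'(\cF):=\mathrm{R}v_!(\cL^\vee\otimes u^*\cF)
\]
on bounded constructible complexes on $\A^1$ over $\bar\F_q$. Say that such a complex has \emph{level at most $n$} if its cohomology sheaves $\cH^i$ vanish for $i>n$ and $\cH^n$ has finite support. (Up to a shift, this is the usual semiperversity condition.)

We claim that if $\cF$ has level at most $n$, then $\Phi(\cF)$ has level at most $n+1$. By proper base change, for each $a\in\bar\F_q$ there is a spectral sequence
\[
H^i_c(X_a,\cL\otimes v^*\cH^j(\cF))\Longrightarrow\cH^{i+j}(\Phi(\cF))_a.
\]
Its terms vanish unless $i\leq2$ and $j\leq n$. Since $v$ has finite fibers on $X_a$, the sheaf $v^*\cH^n(\cF)$ has finite support there, so the terms with $j=n$ and $i>0$ also vanish. The only remaining term with $i+j>n$ has $(i,j)=(2,n-1)$, and by Lemma~\ref{vanish} it is zero for all but finitely many $a$. This proves the claim. Exchanging $P_1$ with $P_2$ and replacing $R$ by $-R$ gives the same statement for $\Phi'$.

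Fix $a\in\F_q$ and $n\in\N$. Let $W$ be the variety of tuples $(w_1,\dots,w_{2n})\in X^{2n}$ satisfying $u(w_1)=u(w_{2n})=a$ and, for $1\leq i<2n$,
\[
v(w_i)=v(w_{i+1})\text{ if $i$ is odd},\qquad u(w_i)=u(w_{i+1})\text{ if $i$ is even}.
\]
Writing $w_i=(y_i,z_i)$ and $h=\sum_{i=1}^{2n}(-1)^{i-1}R(y_i)$, we have
\[
(MM^*)^n(a,a)=\sum_{w\in W(\F_q)}\psi(h(w)).
\]
Let $\delta_a$ be the rank one skyscraper sheaf at $a$, which has level at most $0$. By proper base change and the projection formula, $\mathrm{R}\Gamma_c(W,\cL_{\psi(h)})$ is the stalk at $a$ of $(\Phi\Phi')^n(\delta_a)$. The latter complex has level at most $2n$, so $H^i_c(W,\cL_{\psi(h)})=0$ for $i>2n$.

By adding variables $t_i$ with $t_iJ(w_i)=1$, we realize $W$ as a closed subvariety of $\A^{6n}$ defined by $4n+1$ equations of degree at most $2d$. Applying Theorem~\ref{DK} and summing over $a$ gives
\[
\|M\|^{2n}\leq\tr\big((MM^*)^n\big)\leq(2C_0d)^{10n+1}q^{n+1}.
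\]
Taking $2n$th roots and letting $n\to\infty$, we obtain $\|M\|\leq(2C_0d)^5q^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{corners}}\label{sec:corners}

Let $e_1,e_2$ be the standard basis of $\F_q^2$. For real-valued functions on $\F_q^2$, define the row and column averages $\Pi_if(x):=\E_tf(x+te_i)$, and set
\[
\cA(f_1,f_2)(x):=\E_yf_1(x+P_1(y)e_1)f_2(x+P_2(y)e_2).
\]
We first convert Proposition~\ref{norm} into an estimate for $\cA$. As in~\cite{LSTW}, we measure $f_1$ and $f_2$ by their $L^2$-norms along rows and columns.

\begin{proposition}\label{bilinear}
Let $f_1,f_2:\F_q^2\to\R$ satisfy $\Pi_i(f_i^2)\leq1$ and $|f_i|\leq q^{1/4}$ pointwise for $i=1,2$. Then
\[
\|\cA(f_1,f_2)-\Pi_1f_1\cdot\Pi_2f_2\|_{L^2}\ll_dq^{-1/4}.
\]
\end{proposition}

\begin{proof}
The function to be bounded equals
\[
\cA(f_1-\Pi_1f_1,f_2)+\cA(\Pi_1f_1,f_2-\Pi_2f_2).
\]
So it is enough to show that $\|\cA(g_1,g_2)\|_{L^2}^2\ll_dq^{-1/2}$ whenever $\Pi_i(g_i^2)\leq1$, $|g_i|\leq2q^{1/4}$, and one of $\Pi_1g_1$ and $\Pi_2g_2$ is identically zero.

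For $a,b\in\F_q$, put $F_a(x)=g_1(x)g_1(x+ae_1)$ and $G_b(x)=g_2(x)g_2(x+be_2)$. Our hypotheses give
\begin{equation}\label{mass}
\sum_a\|F_a\|_{L^2}^2\leq q\qquad\text{and}\qquad\sum_b\|G_b\|_{L^2}^2\leq q.
\end{equation}
With $u$ and $v$ as in Section~\ref{sec:norm}, expanding the square yields $\|\cA(g_1,g_2)\|_{L^2}^2=\E_{y,z}I(y,z)$, where
\begin{align*}
I(y,z)&=\E_xF_u(x+P_1(y)e_1)G_v(x+P_2(y)e_2)\\
&=\sum_{\xi\in\F_q^2}\widehat{F_u}(\xi)\overline{\widehat{G_v}(\xi)}\psi(\xi_1P_1(y)-\xi_2P_2(y)).
\end{align*}
We have $|I(y,z)|\leq4q^{1/2}\|g_2\|_{L^2}^2\leq4q^{1/2}$, and $J$ has at most $2dq$ zeros in $\F_q^2$. The pairs $(y,z)$ outside $X$ therefore contribute $O_d(q^{-1/2})$.

Next consider the terms with $(y,z)\in X$ and $\xi\neq0$. By Proposition~\ref{norm}, they contribute
\[
\ll_dq^{-3/2}\sum_{\xi\neq0}\Big(\sum_a|\widehat{F_a}(\xi)|^2\Big)^{1/2}\Big(\sum_b|\widehat{G_b}(\xi)|^2\Big)^{1/2}.
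\]
This is at most $q^{-1/2}$ by Cauchy--Schwarz, Parseval's identity, and~(\ref{mass}).

For the terms with $\xi=0$, write
\[
\widehat{F_a}(0)=\sum_\lambda\alpha_\lambda\psi(\lambda a)\qquad\text{and}\qquad\widehat{G_b}(0)=\sum_\mu\gamma_\mu\psi(\mu b),
\]
where $\alpha_\lambda=\sum_t|\widehat{g_1}(\lambda,t)|^2$ and $\gamma_\mu=\sum_t|\widehat{g_2}(t,\mu)|^2$. Each of these two nonnegative sequences has sum at most $1$, and
\[
\alpha_0\gamma_0=\|\Pi_1g_1\|_{L^2}^2\|\Pi_2g_2\|_{L^2}^2=0.
\]
Since $\widehat{F_a}(0)$ and $\widehat{G_b}(0)$ are real numbers in $[-1,1]$, we may restore the pairs outside $X$ at a cost of $O_d(q^{-1})$. The Weil bound then gives
\[
\E_{y,z}\widehat{F_u}(0)\widehat{G_v}(0)=\sum_{\lambda,\mu}\alpha_\lambda\gamma_\mu\big|\E_y\psi(\lambda P_1(y)+\mu P_2(y))\big|^2\leq d^2q^{-1},
\]
which completes the proof.
\end{proof}

To deduce the bound for corners, we weight $B$ so that all of its popular rows and columns carry the same mass.

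\begin{proof}[Proof of Theorem~\ref{corners}]
Let $\sigma=|B|/q^2$. We may assume that $\sigma\geq4q^{-1/2}$. For $i=1,2$, let $\Omega_i$ be the set on which $\Pi_i1_B\geq\sigma/4$. Define $w_i=1_B/\Pi_i1_B$ on $\Omega_i$ and $w_i=0$ elsewhere. Then
\[
0\leq w_i\leq4/\sigma,\qquad\Pi_iw_i=1_{\Omega_i},\qquad\Pi_i(w_i^2)\leq4/\sigma.
\]
Each set $B\setminus\Omega_i$ has density at most $\sigma/4$ in $\F_q^2$, so $B\cap\Omega_1\cap\Omega_2$ has density at least $\sigma/2$.

The functions $f_i=(\sigma/4)^{1/2}w_i$ satisfy the hypotheses of Proposition~\ref{bilinear}. By that proposition and Cauchy--Schwarz,
\[
\E_x1_B(x)\cA(w_1,w_2)(x)\geq\frac{\sigma}{2}-O_d(\sigma^{-1/2}q^{-1/4}).
\]
On the other hand, $w_1$ and $w_2$ are supported on $B$, which has no corner with $y\neq0$. The left-hand side thus equals $q^{-1}\E_xw_1(x)w_2(x)$, which is at most $4/(\sigma q)$. It follows that
\[
\sigma\ll_d\sigma^{-1/2}q^{-1/4}+\sigma^{-1}q^{-1},
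\]
and hence that $\sigma\ll_dq^{-1/6}$.
\end{proof}

\end{document}
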